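\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\Folner}{F\o lner}

\begin{document}
\title[Convergence of antidiagonal averages]{An elementary proof of the convergence of antidiagonal averages for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Luo's theorem on the averages
$$
D_F=\frac1{|F|}\sum_{g\in F}U_g^*V_g
$$
of two commuting unitary representations of a countable amenable group: they converge weakly to one selfadjoint operator along all left and right \Folner{} sequences, and strongly* along two-sided ones. The original proof rests on the structure theory of von Neumann algebras. The present one uses a single Cauchy--Schwarz estimate for a product of three averages, together with the parallelogram law. The representations are never decomposed.
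\end{abstract}

\maketitle

\section{Introduction}

Multiple ergodic averages entered combinatorics through Furstenberg's proof of Szemer\'edi's theorem~\cite{Furstenberg}. Their norm convergence was proved by Conze and Lesigne~\cite{CL} for two commuting transformations, and by Tao~\cite{Tao} for any finite number. For commuting measure-preserving actions $T,S$ of a countable amenable group, Bergelson, McCutcheon and Zhang~\cite{BMZ} obtained convergence of the averages of $f(T_gx)h(S_gT_gx)$. Zorin-Kranich~\cite{ZK} and Austin~\cite{Austin} extended this to more actions.

These theorems concern the pair $T_g$, $S_gT_g$, whose quotient $S_g$ is again an action. The quotient of the pair $T_g$, $S_g$ is in general not an action when the group is nonabelian, and this case calls for a different argument.

\begin{ques}[Bergelson {\cite[Question~13]{Bergelson}}]\label{ques:bergelson}
Let a countable amenable group act on a probability space $(X,\B,\mu)$ by two commuting measure-preserving actions $T$ and $S$, and let $A\in\B$. Must the averages of $\mu(T_gA\cap S_gA)$ along a left \Folner{} sequence converge?
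\end{ques}

Luo recently showed that they must, as a consequence of a theorem on unitary representations.

\begin{thm}[Luo {\cite[Theorem~1.2]{Luo}}]\label{thm:main}
Let $U$ and $V$ be unitary representations of a countable amenable group $G$ on a complex Hilbert space $\HH$, not necessarily separable, such that $U_gV_h=V_hU_g$ for all $g,h\in G$. Put $D_F=|F|^{-1}\sum_{g\in F}U_g^*V_g$. There is a selfadjoint contraction $D$, satisfying
$$
V_hD=DU_h\qquad(h\in G),
$$
such that $D_{F_n}\to D$ in the weak operator topology whenever $(F_n)$ is a left or a right \Folner{} sequence. If $(F_n)$ is two-sided, then both $D_{F_n}$ and $D_{F_n}^*$ converge to $D$ strongly.
\end{thm}

Strong convergence can fail along a one-sided sequence \cite[Example~7.2]{Luo}. The related averages of $\pi(g^2)$, for a single representation $\pi$, were shown to converge by Luo~\cite[Theorem~1.3]{Luo} and independently by Bergelson and Rodr\'iguez-Mart\'in~\cite[Theorem~A.1]{BRM}; they are not considered here.

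To our knowledge, the only earlier proof of Theorem~\ref{thm:main} is that of~\cite{Luo}. It splits $\HH$ according to the types of the von Neumann algebras generated by $U$ and $V$. Where both are finite of type~I, direct integrals reduce the problem to equidistribution in compact groups. On the rest of the space the averages are shown to vanish, by means of the maximal tensor square of $C^*(G)$, normal extensions to biduals and large systems of matrix units.

We prove the whole of Theorem~\ref{thm:main} with elementary Hilbert space arguments. The proof compares two averaging sequences with each other and does not compute their limit. In particular, it does not give the further description of the spectrum of $D$ in \cite[Proposition~3.3]{Luo}.

The idea is to place $W_a=U_a^*V_a$ between two averages. For a left \Folner{} sequence, $D_{F_n}W_aD_{F_k}$ is close to the average of
$$
U_{hg}^*\,V_{a^{-1}gah}\qquad(g\in F_n,\ h\in F_k).
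$$
The first factor does not depend on $a$, so the Cauchy--Schwarz inequality removes it from any linear combination over $a$. What remains is a translation-invariant seminorm of the coefficients, to which the classical proof of the mean ergodic theorem applies. Thus the difference of two averages becomes small once it is multiplied by an average on each side (Lemma~\ref{lem:three}). The identity $W_aW_gW_a=W_{aga}$ then lets us remove the outer factors. For both weak and strong convergence, we arrive at a positive operator whose cube is zero.

The convexity argument in Lemma~\ref{lem:seminorm} is that of Birkhoff~\cite{Birkhoff} and Alaoglu and Birkhoff~\cite{AB}. Removing one action by translation and Cauchy--Schwarz is the principle behind van der Corput's lemma, as used in~\cite{BMZ}. The translation identities~\eqref{eq:translate}, and the device of taking the square root of a weak limit of second moments, appear in \cite[Section~3]{Luo}. The new steps are the three-factor estimate and the two deductions from it. No result of the cited papers is assumed. Section~\ref{sec:prelim} fixes notation and gives the convexity argument, and Section~\ref{sec:proof} proves the theorem.

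\section{Preliminaries}\label{sec:prelim}

Let $\R[G]$ be the real group algebra, consisting of the finite sums $c=\sum_ac(a)a$, and put
$$
\|c\|_1=\sum_a|c(a)|,\qquad c^*=\sum_ac(a)a^{-1}.
$$
Denote by $\PP$ the convex set of elements whose coefficients are nonnegative and sum to one. A sequence $\sigma=(\sigma_n)$ in $\PP$ is \emph{left Reiter} if
$$
\|a\sigma_n-\sigma_n\|_1\longrightarrow0\qquad(a\in G).
$$
It is \emph{right Reiter} if $\sigma^*=(\sigma_n^*)$ is left Reiter, that is, if $\|\sigma_na-\sigma_n\|_1\to0$ for all $a$. It is \emph{two-sided} if it is both. Nonempty finite sets $F_n$ form a left, right or two-sided \Folner{} sequence exactly when the elements $|F_n|^{-1}\sum_{g\in F_n}g$ form a Reiter sequence of the same kind. Since $G$ is amenable, left Reiter sequences exist.

Each of these properties passes to subsequences. If $\sigma$ is left Reiter and $s\in G$, then $s\sigma s=(s\sigma_ns)$ and $(\sigma_n\sigma_n^*)$ are also left Reiter, because
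\begin{equation}\label{eq:reiter}
\begin{aligned}
\|as\sigma_ns-s\sigma_ns\|_1&=\|(s^{-1}as)\sigma_n-\sigma_n\|_1,\\
\|a\sigma_n\sigma_n^*-\sigma_n\sigma_n^*\|_1&\leq\|a\sigma_n-\sigma_n\|_1.
\end{aligned}
\end{equation}

Fix a free ultrafilter $\omega$ on the positive integers. Every bounded scalar sequence has a limit along $\omega$, so every bounded sequence of operators has a weak operator limit along $\omega$. Weak limits commute with adjoints and with multiplication by a fixed operator on either side.

We use the mean ergodic theorem in the following form.

\begin{lem}\label{lem:seminorm}
Let $q$ be a seminorm on $\R[G]$ that satisfies the parallelogram law, and suppose that $q(ct)=q(c)$ for all $c\in\R[G]$ and $t\in G$. Then $q(\sigma_j-\tau_j)\to0$ for all left Reiter sequences $\sigma,\tau$.
\end{lem}

\begin{proof}
All group elements have the same seminorm as the identity $e$, so $q(c)\leq q(e)\|c\|_1$. Put $\delta=\inf_{\rho\in\PP}q(\rho)$. For $\rho\in\PP$, the product $\rho\sigma_j$ is a convex combination of right translates of $\rho$, so $q(\rho\sigma_j)\leq q(\rho)$. Also
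$$
\|\rho\sigma_j-\sigma_j\|_1\leq\sum_a\rho(a)\|a\sigma_j-\sigma_j\|_1\longrightarrow0.
$$
Hence $\limsup_jq(\sigma_j)\leq q(\rho)$ for every $\rho\in\PP$, which means that $q(\sigma_j)\to\delta$. Likewise $q(\tau_j)\to\delta$. Since $(\sigma_j+\tau_j)/2\in\PP$, the parallelogram law gives
\begin{equation*}
q(\sigma_j-\tau_j)^2\leq2q(\sigma_j)^2+2q(\tau_j)^2-4\delta^2\longrightarrow0.\qedhere
\end{equation*}
\end{proof}

\section{Antidiagonal averages}\label{sec:proof}

Let $U,V$ be as in Theorem~\ref{thm:main}. Write
$$
W_g=U_g^*V_g,\qquad W(c)=\sum_gc(g)W_g\quad(c\in\R[G]),
$$
so that $\|W(c)\|\leq\|c\|_1$. Since $U$ and $V$ commute, we have $W_g^*=W_{g^{-1}}$, and hence $W(c)^*=W(c^*)$. For the same reason, for $a\in G$,
\begin{equation}\label{eq:translate}
W(ac)=V_aW(c)U_a^*,\qquad W(ca)=U_a^*W(c)V_a.
\end{equation}
Together these two identities give
\begin{equation}\label{eq:sandwich}
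W(aca)=W_aW(c)W_a.
\end{equation}

\begin{lem}\label{lem:three}
For all left Reiter sequences $\alpha,\beta,\sigma,\tau$ and every $\xi\in\HH$,
$$
\lim_{j\to\omega}\lim_{k\to\omega}\lim_{n\to\omega}
\|W(\alpha_n)\,W(\sigma_j-\tau_j)\,W(\beta_k)\xi\|=0.
$$
\end{lem}

\begin{proof}
Define seminorms $q_{n,k}$ and $q$ on $\R[G]$ by
$$
\begin{aligned}
q_{n,k}(c)^2&=\sum_{g,h}\alpha_n(g)\beta_k(h)
\Bigl\|\sum_ac(a)V_{a^{-1}gah}\,\xi\Bigr\|^2,\\
q(c)&=\lim_{k\to\omega}\lim_{n\to\omega}q_{n,k}(c).
\end{aligned}
$$
Each $q_{n,k}$ satisfies the parallelogram law and the bound $q_{n,k}(c)\leq\|c\|_1\|\xi\|$, and therefore so does $q$.

Let $t\in G$. Replacing $c$ by $ct$ turns the innermost sum into
$$
\sum_ac(a)V_{(at)^{-1}g(at)h}\,\xi
=V_t^*\sum_ac(a)V_{a^{-1}ga(th)}\,\xi.
$$
As $V_t^*$ is unitary, this has the same effect on $q_{n,k}$ as replacing $\beta_k$ by $t\beta_k$. Thus
$$
|q_{n,k}(ct)^2-q_{n,k}(c)^2|\leq\|c\|_1^2\|\xi\|^2\|t\beta_k-\beta_k\|_1,
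$$
and $q(ct)=q(c)$. By Lemma~\ref{lem:seminorm}, $q(\sigma_j-\tau_j)\to0$.

Now fix $c\in\R[G]$. By \eqref{eq:translate}, $W(\alpha_n)W_a=V_a^*W(a\alpha_n)V_a$, which differs in norm from $V_a^*W(\alpha_n)V_a$ by at most $\|a\alpha_n-\alpha_n\|_1$. Commutation of $U$ and $V$ gives
$$
V_a^*W_gV_aW_h=U_{hg}^*V_{a^{-1}gah}.
$$
Consequently, up to an error whose norm tends to zero as $n\to\infty$, the vector $W(\alpha_n)W(c)W(\beta_k)\xi$ equals
$$
\sum_{g,h}\alpha_n(g)\beta_k(h)\,U_{hg}^*\sum_ac(a)V_{a^{-1}gah}\,\xi.
$$
By the triangle and Cauchy--Schwarz inequalities, this sum has norm at most $q_{n,k}(c)$. Hence
$$
\lim_{k\to\omega}\lim_{n\to\omega}\|W(\alpha_n)W(c)W(\beta_k)\xi\|\leq q(c).
$$
Taking $c=\sigma_j-\tau_j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the assertions for Reiter sequences, with $W(\sigma_n)$ in place of $D_{F_n}$.

\smallskip
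\emph{Weak convergence.}
For a left Reiter sequence $\sigma$, let $L_\sigma$ be the weak limit of $W(\sigma_n)$ along $\omega$. Fix two such sequences $\sigma,\tau$ and put $\Delta=L_\sigma-L_\tau$. Taking weak limits in Lemma~\ref{lem:three}, first in $n$, then in $k$, then in $j$, gives
$$
L_\alpha\Delta L_\beta=0
\qquad\text{for all left Reiter sequences }\alpha,\beta.
$$
By \eqref{eq:reiter}, we may replace $\alpha,\beta$ by $s\alpha s$, $t\beta t$ for any $s,t\in G$. By \eqref{eq:sandwich}, the result is
$$
(W_sL_\alpha W_s)\,\Delta\,(W_tL_\beta W_t)=0.
$$
Cancel the two outermost unitaries, let $\alpha,\beta$ range over $\{\sigma,\tau\}$ and take differences. This yields
$$
\Delta W_s\Delta W_t\Delta=0\qquad(s,t\in G).
$$
The operator $\Delta^*$ is a weak limit of linear combinations of the $W_g$, namely of $W(\sigma_n^*-\tau_n^*)$. We may therefore substitute it first for $W_s$ and then for $W_t$, obtaining $\Delta\Delta^*\Delta\Delta^*\Delta=0$. Thus the positive operator $\Delta^*\Delta$ has cube zero, and $\Delta=0$.

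Hence $D=L_\sigma$ does not depend on $\sigma$. In particular, every subsequence of $W(\sigma_n)$ has weak limit $D$ along $\omega$, so none can stay outside a weak neighborhood of $D$. Therefore $W(\sigma_n)\to D$ weakly for every left Reiter sequence.

\smallskip
\emph{Properties of the limit.}
As a weak limit of contractions, $D$ is a contraction. By \eqref{eq:reiter}, it is also the weak limit of the selfadjoint operators $W(\sigma_n\sigma_n^*)$, so $D=D^*$. Passing to the limit in $W(h\sigma_n)=V_hW(\sigma_n)U_h^*$ gives $V_hD=DU_h$. If $\tau$ is right Reiter, then $\tau^*$ is left Reiter, and $W(\tau_n)=W(\tau_n^*)^*\to D^*=D$ weakly.

\smallskip
\emph{Strong convergence.}
Let $\sigma,\tau$ be two-sided Reiter sequences and put $E_n=W(\sigma_n-\tau_n)$. By \eqref{eq:translate} and \eqref{eq:sandwich}, for each $a\in G$ the operators
\begin{equation}\label{eq:asymptotic}
E_nU_a-V_aE_n,\qquad E_nV_a-U_aE_n,\qquad E_nW_a-W_a^*E_n
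\end{equation}
tend to zero in norm. Let $R$ be the positive square root of the weak limit of $E_n^*E_n$ along $\omega$, so that
\begin{equation}\label{eq:R}
\|R\eta\|=\lim_{n\to\omega}\|E_n\eta\|\qquad(\eta\in\HH).
\end{equation}
The first two expressions in \eqref{eq:asymptotic} give $\|RU_a\eta\|=\|R\eta\|=\|RV_a\eta\|$ for all $\eta$, that is,
$$
U_a^*R^2U_a=R^2=V_a^*R^2V_a.
$$
So $R^2$, and hence $R$, commutes with $U$ and $V$. It follows that $R$ commutes with every $E_j$ and $E_j^*$. Since $E_j$ is a finite real linear combination of the $W_a$, the third expression gives
$$
\lim_{k\to\infty}\|E_kE_j-E_j^*E_k\|=0\qquad\text{for each }j.
$$

The sequences $\sigma^*,\tau^*$ are left Reiter, and $E_j^*=W(\sigma_j^*-\tau_j^*)$. Apply Lemma~\ref{lem:three} with these sequences in the middle and with $\alpha,\beta\in\{\sigma,\tau\}$. The triangle inequality gives the first equality below. The others follow from \eqref{eq:R} and the commutation relations just proved:
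$$
\begin{aligned}
0&=\lim_{j\to\omega}\lim_{k\to\omega}\lim_{n\to\omega}\|E_nE_j^*E_k\xi\|
=\lim_{j\to\omega}\lim_{k\to\omega}\|E_j^*E_kR\xi\|\\
&=\lim_{j\to\omega}\lim_{k\to\omega}\|E_kE_jR\xi\|
=\lim_{j\to\omega}\|E_jR^2\xi\|
=\|R^3\xi\|.
\end{aligned}
$$
This holds for every $\xi$, so the positive operator $R$ is zero. In other words,
$$
\lim_{n\to\omega}\|W(\sigma_n)\xi-W(\tau_n)\xi\|=0\qquad(\xi\in\HH)
$$
for any pair of two-sided Reiter sequences. If $(W(\sigma_n)\xi)$ were not Cauchy, two subsequences of $\sigma$ would violate this. Hence $W(\sigma_n)$ converges strongly, and the limit is its weak limit $D$. Since $\sigma^*$ is also two-sided, $W(\sigma_n)^*=W(\sigma_n^*)\to D$ strongly as well.
\end{proof}

\begin{rem}
The proof also covers \Folner{} nets in an arbitrary discrete amenable group; for weak convergence this extension was noted in \cite[Section~3]{Luo}. Index two given Reiter nets by the product of their directed sets, and let $\omega$ be any ultrafilter containing the tails of this product. The arguments above show that $W(\sigma_i)-W(\tau_{i'})\to0$ along $\omega$, weakly for left nets and strongly for two-sided nets. As $\omega$ is arbitrary, the same holds along the product net. The averages are therefore bounded Cauchy nets with a common limit, whose properties follow as before.
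\end{rem}

The answer to Question~\ref{ques:bergelson} is the case $A=B$ of the following statement.

\begin{cor}[{\cite[Corollary~3.4]{Luo}}]
Let $T,S$ be commuting measure-preserving actions of a countable amenable group on a probability space $(X,\B,\mu)$, and let $A,B\in\B$. Then the averages of $\mu(T_gA\cap S_gB)$ converge to the same number along all left and right \Folner{} sequences.
\end{cor}

\begin{proof}
The representations $U_gf=f\circ T_g^{-1}$ and $V_gf=f\circ S_g^{-1}$ on $L^2(X,\mu)$ commute, and $\mu(T_gA\cap S_gB)=\langle W_g1_B,1_A\rangle$. By Theorem~\ref{thm:main}, the averages tend to $\langle D1_B,1_A\rangle$.
\end{proof}

\end{document}
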